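\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\aabs}[1]{\lVert {#1} \rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title{Length functions and snowflake subgroups of a CAT(0) group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brady and Forester that subgroups
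of $6$--dimensional CAT(0) groups realize an explicit dense set of
isoperimetric exponents in $[2,\infty)$. The proof shows in addition that
a single CAT(0) group suffices for all of these exponents.
\end{abstract}

\maketitle

\section{Introduction}

A CAT(0) group satisfies a quadratic isoperimetric inequality, but its
finitely presented subgroups need not. Subgroups with exponential Dehn
function, and with polynomial Dehn functions of arbitrarily high degree,
go back to \cite{BBMS}, and iterated exponentials were obtained in
\cite{BT}. Brady and Forester \cite{BF} showed that a dense set of
non-integer powers also occurs, by adapting the snowflake groups of
\cite{BrBr,BBFS}.

The purpose of this paper is to give a short proof of their theorem. We
obtain it in the following form, which is stronger than
\cite[Theorem A]{BF} in that the ambient group does not depend on the
exponent.

\begin{thma}
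There is a $6$--dimensional \textup{CAT(0)} group $G$ with the following
property. For all integers $m \geq 2$ and $n \geq 1$ with
$\alpha = n\log_m(1+\sqrt{2}) \geq 1$, the group $G$ has a finitely
presented subgroup $S_{m,n}$ with Dehn function
$\delta(x) \simeq x^{2\alpha}$.
\end{thma}

The proof uses no result of \cite{BF}. It relies only on basic facts about
Dehn functions and graphs of spaces, Britton's Lemma, and two standard
criteria for non-positive curvature.

\subsection*{Comparison with the original construction}
The groups $S_{m,n}$ are minor variants of the groups in \cite{BF}, and the
ideas behind their definition are due to Brady and Forester. These are the
use of a product of three free groups with three twisted diagonal
subgroups, the palindromic automorphism $\phi$ with its weighted word
length, and the embedding trick of enlarging the vertex groups until $\phi$
becomes inner. What is different here is the computation of the Dehn
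function, which occupies Sections 6--10 of \cite{BF}. We also work directly
with the product of three free groups, and have no need for the
intermediate trees of products. A small adjustment to the embedding trick
then places every $S_{m,n}$ in one group, which has one vertex group and
two stable letters.

\subsection*{Vertex group distortion}
The main difficulty is to show that a word of length $L$ which represents
an element of a vertex group represents one of length $O(L^{\alpha})$. The
corresponding estimate in \cite{BF} is proved using corridor schemes, a
balancing property, and folded corridors with bounded cancellation. We
replace all of this with a formula: we write down subadditive functions on
the vertex groups which are comparable to the $(1/\alpha)$--th power of
word length, and which agree \emph{exactly} on the edge groups. For $m=2$
there is one vertex group, and the function is
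\[ N(g_1,g_2,g_3) \ = \ \max\bigl\{ \aabs{g_1}^{1/\alpha} +
\aabs{g_2}^{1/\alpha}, \ 2\aabs{\phi^{-n}(g_3)}^{1/\alpha} \bigr\}. \]
Conjugating an element of an edge group by the stable letter does not
change $N$, so $N$ is at most linear in $L$. The principle that compatible
length functions survive amalgamation is well known (see for instance
\cite[Section 3]{KPT}); the point is that such functions exist here.

\subsection*{Computing the Dehn function}
Given the distortion estimate, the general bound for graphs of groups in
\cite{LW} yields only $x^{2\alpha+1}$. To get $x^{2\alpha}$ we use an
induction on length, as in \cite[Proposition 5.5]{BBFS} and \cite{BF}, but
we cut a word into just two pieces at each step. All that is needed in the
vertex group is then an area bound for triangles, which comes from counting
commutations. For the lower bound we do not identify any least-area
diagrams. We map the universal cover to the plane so that a snowflake loop
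winds around a large square.

\section{Preliminaries}

\subsection*{Dehn functions}
Let $Y$ be a finite connected $2$--complex whose $2$--cells are attached
along edge loops, and write $\abs{w}$ for the length of an edge path $w$.
If $w$ is a null-homotopic loop, $\area(w)$ is the least $k$ such that $w$
is freely equal to a product of $k$ conjugates of boundaries of $2$--cells
or their inverses. The \emph{Dehn function} $\delta(x)$ is the largest area
of a null-homotopic loop of length at most $x$. Write $f \preccurlyeq g$ if
$f(x) \leq Cg(Cx)+Cx$ for some $C$ and all $x \geq 1$, and $f \simeq g$ if
$f \preccurlyeq g \preccurlyeq f$. Up to $\simeq$, the Dehn function
depends only on $\pi_1(Y)$; see \cite{Bridson}.

For paths $w, w'$ that are homotopic rel endpoints, put $\area(w,w') =
\area(w (w')^{-1})$. This quantity is symmetric, satisfies the triangle
inequality, and is unchanged if the same path is added to the beginning, or
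to the end, of both $w$ and $w'$.

\subsection*{Words and automorphisms}
Let $F$ be the free group on $x,y$, with word length $\abs{\,\cdot\,}$.
Define automorphisms $\phi$ and $\tau$ of $F$ by
\[ \phi(x) = xyx, \quad \phi(y) = x, \qquad \tau(x) = x^{-1}, \quad
\tau(y) = y^{-1}. \]
They commute, as one sees on the generators.

Let $\lambda = 1+\sqrt{2}$, so that $\lambda^2 = 2\lambda+1$. Give the
letters $x^{\pm 1}$ weight $\lambda$ and the letters $y^{\pm 1}$ weight
$1$, and let $\aabs{g}$ be the total weight of the reduced word $g$.
Applying $\phi$ to a letter multiplies its weight by $\lambda$. Hence
\begin{equation}\label{weights}
\abs{g} \leq \aabs{g} \leq \lambda\abs{g}, \qquad
\aabs{\tau(g)} = \aabs{g}, \qquad \aabs{\phi(g)} \leq \lambda \aabs{g},
\end{equation}
and the last inequality is an equality when $g$ is a positive word.

\section{Group-theoretic constructions}

\subsection*{The groups $V$ and $W$}
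Let $H = F \rtimes_{\phi} \langle t \rangle$, where $tgt^{-1} = \phi(g)$.
Since $\tau$ commutes with $\phi$, it extends to an automorphism of $H$
fixing $t$. Put
\[ V \ = \ F \times F \times F \ \subset \ H \times H \times H \ = \ W, \]
and define injective homomorphisms $H \to W$ by
\[ \iota_0(h) = (h,h,1), \qquad \iota_1(h) = (h,1,h), \qquad
\iota_2(h) = (1,h,\tau(h)). \]
Clearly
\begin{equation}\label{intersect}
V \cap \iota_i(H) \ = \ \iota_i(F) \qquad (i = 0,1,2).
\end{equation}

Let $x_p, y_p$ be the generators of the $p$--th factor of $V$. The word
length of $v = (g_1,g_2,g_3)$ is $\abs{v} = \abs{g_1}+\abs{g_2}+\abs{g_3}$.
Let $X$ be the presentation $2$--complex of $V$ with these six generators
and the twelve commutators of generators from different factors. For
$g \in F$ let $\bar\iota_i(g)$ be the word representing $\iota_i(g)$ which
is obtained from $g$ by substitution, using
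\[ \bar\iota_0(x) = x_1x_2, \qquad \bar\iota_1(x) = x_1x_3, \qquad
\bar\iota_2(x) = x_2x_3^{-1} \]
and the same formulas with $y$ in place of $x$.

\subsection*{The group $G$}
The ambient group is the multiple HNN extension
\[ G \ = \ \langle \, W, s_1, s_2 \mid s_i \, \iota_0(h) \, s_i^{-1} =
\iota_i(h) \text{ for } h \in H, \ i = 1,2 \, \rangle. \]

\subsection*{The groups $S_{m,n}$}
Fix $m$, $n$, and $\alpha$ as in Theorem A, and note that
$\lambda^n = m^{\alpha}$. Let $\Theta$ be the directed graph with vertices
$2, \dotsc, m$ and two edges $e_{j,1}$, $e_{j,2}$ starting at each vertex
$j$, as follows:
\begin{itemize}
\item for $j > 2$, the edge $e_{j,1}$ ends at $j-1$ and is called
\emph{untwisted};
\item the other edges, namely $e_{2,1}$ and $e_{2,2}, \dotsc, e_{m,2}$, end
at $m$ and are called \emph{twisted}.
\end{itemize}
Let $n_e = 0$ if $e$ is untwisted and $n_e = n$ if $e$ is twisted, and put
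$\phi_e = \phi^{n_e}$.

Form a finite $2$--complex $Y$ from $\Theta$ by attaching a copy $X_j$ of
$X$ at each vertex $j$ and then, for each edge $e = e_{j,i}$ with terminal
vertex $j'$, two $2$--cells along the loops
\[ e \ \bar\iota_0(\xi) \ e^{-1} \ \bar\iota_i(\phi_e(\xi))^{-1}
\qquad (\xi = x,y). \]
Here $\bar\iota_0(\xi)$ is read in $X_{j'}$ and $\bar\iota_i(\phi_e(\xi))$
is read in $X_j$. Thus, up to homotopy,
\begin{equation}\label{relation}
e \, \iota_0(g) \, e^{-1} \ = \ \iota_i(\phi_e(g)) \qquad (g \in F).
\end{equation}
Define $S_{m,n}$ to be the finitely presented group $\pi_1(Y)$.

\subsection*{Vertex loops}
Each edge $e$ and its two $2$--cells form a copy of $R \times [0,1]$, where
$R$ is the rose on $x,y$, attached by maps which are injective on
fundamental groups. So $Y$ is a graph of spaces, and the following facts
are standard \cite[Section 4]{SW}. Each $\pi_1(X_j) = V$ injects into
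$\pi_1(Y)$. The universal cover $\widetilde{Y}$ is made of \emph{vertex
spaces}, which are copies of $\widetilde{X}$, joined by \emph{edge spaces}
$\widetilde{R} \times [0,1]$ in the pattern of a tree. The edges of this
tree inherit directions from $\Theta$.

An edge loop $w$ in $Y$ based at $j$ is a \emph{vertex loop} if it
represents an element of $\pi_1(X_j) = V$. This element is the \emph{value}
of $w$. Equivalently, $w$ is a vertex loop if its lifts begin and end in
the same vertex space. In particular, a vertex loop of length $1$ is an
edge of $X_j$.

\begin{lemma}\label{split}
If $w$ is a vertex loop with $\abs{w} \geq 2$, then one of the following
holds.
\begin{enumerate}
\item $w = w_1w_2$ for non-empty vertex loops $w_1$, $w_2$.
\item $w = e^{\epsilon} w' e^{-\epsilon}$ for an edge $e = e_{j,i}$, a sign
$\epsilon = \pm 1$, and a vertex loop $w'$. For some $g \in F$ the values
of $w'$ and $w$ are $\iota_0(g)$ and $\iota_i(\phi_e(g))$, in this order if
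$\epsilon = 1$ and in the opposite order if $\epsilon = -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $w$ to a path with endpoints in a vertex space $P$. If some
intermediate vertex of the path lies in $P$, then (1) holds. Otherwise the
first edge leaves $P$ across an edge space, and since this edge space
separates $\widetilde{Y}$, the last edge returns across it. The path $w'$
between these two edges joins two vertices of one end of the edge space, so
it is homotopic to a path in that end. Now (2) follows from
\eqref{relation}.
\end{proof}

\section{The CAT(0) structure}

\subsection*{The space $Z$}
The complex in the next lemma is modeled on the complex of T.~Brady
\cite{TBr} that is used in \cite{BF}, where its symmetry was observed. We
verify its properties directly.

\begin{lemma}\label{Z}
There is a compact locally \textup{CAT(0)} $2$--complex $Z$ with
$\pi_1(Z,o) = H$ and an isometry $\tau_Z$ of $Z$ which fixes $o$ and
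induces $\tau$.
\end{lemma}

\begin{proof}
Take two vertices $o, o'$ and four unit edges $a,b,c,d$ from $o$ to $o'$.
Attach a Euclidean square and a regular Euclidean octagon along
\[ ab^{-1}dc^{-1} \qquad \text{and} \qquad cb^{-1}ac^{-1}da^{-1}db^{-1}. \]
The link of each vertex is the complete graph on $a,b,c,d$. The square
contributes two disjoint edges of length $\pi/2$, and the other four edges
have length $3\pi/4$. So every $3$--cycle has length $2\pi$ and every
$4$--cycle is longer. A finite piecewise Euclidean $2$--complex whose links
contain no embedded loops shorter than $2\pi$ is locally CAT(0)
\cite[II.5.5, II.5.6]{BH}.

The loops $x = ac^{-1}$, $y = bd^{-1}$, $t = cd^{-1}$ form a basis for the
fundamental group of the $1$--skeleton. After collapsing $d$ we have
$a = xt$, $b = y$, $c = t$, and the two relators become $xty^{-1}t^{-1}$
and $ty^{-1}xt^{-1}x^{-1}y^{-1}$. The first says that $tyt^{-1} = x$.
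Substituting $ty^{-1} = x^{-1}t$ in the second gives $txt^{-1} = xyx$. Thus
$\pi_1(Z,o) = H$.

The exchange $a \leftrightarrow c$, $b \leftrightarrow d$ takes each
attaching word to a cyclic permutation of its inverse. It therefore extends
to an isometry $\tau_Z$ which reflects both polygons. This isometry inverts
$x$ and $y$, and it sends $t = cd^{-1}$ to $ab^{-1}$, which is homotopic to
$t$ across the square.
\end{proof}

\begin{theorem}\label{cat0}
$G$ is the fundamental group of a compact, $6$--dimensional, locally
\textup{CAT(0)} space.
\end{theorem}

\begin{proof}
The metric product $Z^3$ is locally CAT(0), with fundamental group $W$. The
maps
\[ f_0(p) = (p,p,o), \qquad f_1(p) = (p,o,p), \qquad
f_2(p) = (o,p,\tau_Z(p)) \]
induce $\iota_0, \iota_1, \iota_2$, and they are isometric embeddings of
the rescaled space $\sqrt{2}Z$ in $Z^3$. For $i = 1,2$ attach a tube
$\sqrt{2}Z \times [0,1]$ to $Z^3$, using $f_0$ at one end and $f_i$ at the
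other. The result is compact and $6$--dimensional, and has fundamental
group $G$. By \cite[II.11.13]{BH}, if $A$ is compact and locally CAT(0),
then attaching both ends of $A \times [0,1]$ to a locally CAT(0) space by
local isometries yields a locally CAT(0) space. Apply this with $A$ the
disjoint union of two copies of $\sqrt{2}Z$.
\end{proof}

No space of smaller dimension will do for this group. Indeed, $x^{-1}t$
conjugates $xyx^{-1}y^{-1}$ to its inverse, so $H$ contains $\Z^2$ and $G$
contains $\Z^6$.

\section{The embedding}

As in \cite{BF}, we produce the twisting by multiplying stable letters by
elements of $W$. To keep the edges of $\Theta$ apart, we also use powers of
$z = (1,1,t)$, which commutes with $\iota_0(H)$.

\begin{theorem}\label{embed}
The inclusions $\pi_1(X_j) = V \hookrightarrow W$ and the assignment
\[ e = e_{j,i} \ \mapsto \ \iota_i(t)^{n_e} \, s_i \, z^{j} \]
define an injective homomorphism $S_{m,n} \to G$.
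\end{theorem}

\begin{proof}
The image of $e$ conjugates $\iota_0(g)$ to $\iota_i(t^{n_e} g t^{-n_e}) =
\iota_i(\phi_e(g))$. So the boundary of each $2$--cell of $Y$ maps to the
identity, and we have a homomorphism.

Suppose that its kernel contains a non-trivial element. Represent this
element by a loop with as few edges of $\Theta$ as possible. There is at
least one such edge, because $V$ injects into $G$. By Britton's Lemma
\cite[IV.2]{LS}, the image word has two consecutive stable letters forming
a subword $s_i \, \omega \, s_i^{-1}$ with $\omega \in \iota_0(H)$, or
$s_i^{-1} \omega \, s_i$ with $\omega \in \iota_i(H)$. These letters come
from edges $e = e_{j,i}$ and $e' = e_{j',i}$, separated in the loop by an
element $v \in V$.

In the first case the subpath is $e v (e')^{-1}$ and $\omega =
z^{j} v z^{-j'}$. The third coordinate of $\omega$ is trivial and has
$t$--exponent sum $j - j'$, so $j = j'$ and $e = e'$. Since $z$ commutes
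with $\iota_0(H)$, we get $v \in \iota_0(H)$.

In the second case the subpath is $e^{-1} v e'$. Then $e$ and $e'$ start at
the same vertex, so again $e = e'$. Since $\omega = \iota_i(t)^{-n_e} v \,
\iota_i(t)^{n_e}$, we get $v \in \iota_i(H)$.

In both cases \eqref{intersect} and \eqref{relation} allow us to remove the
two edges, a contradiction.
\end{proof}

\section{Snowflake loops}

Let $u_k = \phi^{nk}(x)$. This is a positive word, so \eqref{weights} gives
$\abs{u_k} \geq \lambda^{nk} = m^{\alpha k}$. Since $\tau$ commutes with
$\phi$ we have $\tau(u_k) = u_k^{-1}$, and therefore
\begin{equation}\label{product}
\iota_0(u_k) \ = \ \iota_1(u_k)\,\iota_2(u_k) \ = \
\iota_2(u_k)\,\iota_1(u_k).
\end{equation}

Let $w_{m,0}$ be the loop $x_1x_2$ in $X_m$. For $k \geq 1$, put
$w_{1,k} = w_{m,k-1}$ and define, for $j = 2, \dotsc, m$ in turn,
\[ \beta_{j,k} = e_{j,1} \, w_{j-1,k} \, e_{j,1}^{-1}, \qquad
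\gamma_{j,k} = e_{j,2} \, w_{1,k} \, e_{j,2}^{-1}, \qquad
w_{j,k} = \beta_{j,k}\,\gamma_{j,k}. \]
By induction, using \eqref{relation} and \eqref{product}, these are vertex
loops at $j$ with values $\iota_1(u_k)$, $\iota_2(u_k)$, and $\iota_0(u_k)$
respectively. The same induction shows that their lifts visit only vertex
spaces which can be reached from the initial one by a directed path in the
tree. Also $\abs{w_{j,k}} + 4 = j(\abs{w_{1,k}}+4)$, so that
$\abs{w_{m,k}} = 6m^k - 4$.

\begin{proposition}\label{lower}
The Dehn function of $Y$ satisfies $\delta(12m^k) \geq m^{2\alpha k}$ for
all $k \geq 1$.
\end{proposition}

\begin{proof}
Write $\beta = \beta_{m,k}$ and $\gamma = \gamma_{m,k}$. The loop
$w = \beta\gamma\beta^{-1}\gamma^{-1}$ has length less than $12m^k$, and is
null-homotopic by \eqref{product}. We show that
$\area(w) \geq \abs{u_k}^2$.

Let $P$ be a vertex space over $X_m$, regarded as the Cayley complex of
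$V$. Give $\R^2$ its tiling by unit squares. The homomorphism $V \to \Z^2$
given by
\[ x_1, y_1 \mapsto (1,0), \qquad x_2, y_2 \mapsto (0,1), \qquad
x_3, y_3 \mapsto (0,0) \]
extends to a map $f \colon P \to \R^2$ taking each edge onto an edge or a
vertex, and each $2$--cell onto a square or an edge.

Extend $f$ to $\widetilde{Y}$ as follows. Let $E = \widetilde{R} \times
[0,1]$ be an edge space adjacent to $P$, attached to it along
$\widetilde{R} \times \{0\}$, say. Choose a homotopy $\rho_{\theta}$ from
the identity of the tree $\widetilde{R}$ to a constant map, and put
$f(r,\theta) = f(\rho_{\theta}(r),0)$. Then $f$ is constant on the far end
of $E$, and we extend it by this constant over everything beyond $E$. All
$2$--cells outside $P$ are mapped into the grid lines. Thus the image of
any $2$--cell of $\widetilde{Y}$ contains the center of at most one square.

Lift $w$ starting at the identity vertex of $P$. The four subpaths
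$\beta^{\pm 1}$, $\gamma^{\pm 1}$ begin and end in $P$, and $f$ sends their
endpoints to the successive corners of the square $[0,\abs{u_k}]^2$. Each
subpath crosses an edge space $E$ directed away from $P$, and stays beyond
$E$ until its last edge, because directed paths in a tree do not backtrack.
Its image therefore lies in $f(E)$. For $\beta^{\pm 1}$ the edge space is
attached to $P$ along the words $\bar\iota_1(\,\cdot\,)$, so $f(E)$ lies in
a horizontal line. Similarly, for $\gamma^{\pm 1}$ it lies in a vertical
line.

Hence the image of the lifted loop has winding number $1$ about the centers
of $\abs{u_k}^2$ unit squares. In any filling of the loop, each of these
centers must lie in the image of one of the $2$--cells used. So
$\area(w) \geq \abs{u_k}^2 \geq m^{2\alpha k}$.
\end{proof}

\section{Length functions and subgroup distortion}

A \emph{length function} on a group is a non-negative function $N$ with
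$N(1) = 0$, $N(g^{-1}) = N(g)$, and $N(gh) \leq N(g) + N(h)$. Sums, maxima,
and positive multiples of length functions are length functions, as are
their pullbacks under homomorphisms. Since $\alpha \geq 1$,
\[ \ell(g) \ = \ \aabs{g}^{1/\alpha} \qquad \text{and} \qquad
\ell'(g) \ = \ m \, \ell(\phi^{-n}(g)) \]
are length functions on $F$. Both are invariant under $\tau$. By
\eqref{weights} and the equation $\lambda^{n/\alpha} = m$, we have
$\ell(\phi^n(g)) \leq m\,\ell(g)$ for all $g$; that is,
\begin{equation}\label{ells}
\ell \ \leq \ \ell'.
\end{equation}
Define length functions $N_2, \dotsc, N_m$ on $V$ by
\begin{align*}
N_m(g_1,g_2,g_3) \ &= \ \max\bigl\{ (m-1)\ell(g_1) + \ell(g_2), \
\ell'(g_3) \bigr\}, \\
N_j(g_1,g_2,g_3) \ &= \ \max\bigl\{ (j-1)\ell(g_1) + \ell(g_2), \
\ell'(g_3), \ \ell'(g_1) \bigr\} \qquad (j < m).
\end{align*}

\begin{lemma}\label{agree}
If $e = e_{j,i}$ has terminal vertex $j'$, then
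$N_j(\iota_i(\phi_e(g))) = N_{j'}(\iota_0(g))$ for all $g \in F$.
\end{lemma}

\begin{proof}
If $e$ is untwisted then $i = 1$ and $j' = j-1 < m$, and both sides are
equal to $\max\{(j-1)\ell(g), \ell'(g)\}$.

If $e$ is twisted then $j' = m$, and the right side is $m\,\ell(g)$. Put
$h = \phi^n(g)$. Since either $i = 2$ or $(j,i) = (2,1)$, the left side is
$\max\{\ell(h),\ell'(h)\}$. By \eqref{ells} this equals
$\ell'(h) = m\,\ell(g)$.
\end{proof}

\begin{proposition}[Vertex group distortion]\label{distortion}
There is a constant $D \geq 1$ such that if $w$ is a vertex loop with value
$v$, then $\abs{v} \leq D\abs{w}^{\alpha}$.
\end{proposition}

\begin{proof}
Let $C \geq 1$ bound the values of $N_2, \dotsc, N_m$ on the six generators
of $V$. We claim that $N_j(v) \leq C\abs{w}$, where $j$ is the basepoint of
$w$. This is clear if $\abs{w} \leq 1$. For longer $w$ it follows by
induction from Lemma \ref{split}, using subadditivity in case (1) and Lemma
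\ref{agree} in case (2).

Now write $v = (g_1,g_2,g_3)$. By \eqref{ells} we have
$\ell(g_p) \leq N_j(v)$ for each $p$. Therefore
$\abs{v} \leq \sum_p \ell(g_p)^{\alpha} \leq 3C^{\alpha}\abs{w}^{\alpha}$.
\end{proof}

\section{The Dehn function of $S_{m,n}$}

We represent each $v = (g_1,g_2,g_3) \in V$ by a word $\sigma(v)$ of length
$\abs{v}$ which reads the three reduced words simultaneously, at constant
speeds. Precisely, give the $r$--th letter of $g_p$ the \emph{time}
$r/\abs{g_p}$, and list all the letters in order of time, breaking ties in
order of $p$. The next lemma is a discrete form of the familiar bound on
the area of a geodesic triangle in a CAT(0) space.

\begin{lemma}[Area in $V$]\label{triangle}
For all $u,v \in V$ we have
$\area(\sigma(u)\sigma(v), \sigma(uv)) \leq 4\abs{u}\abs{v}$ in $X$.
\end{lemma}

\begin{proof}
First we show that if $\xi$ is a generator or its inverse, then
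\begin{equation}\label{letter}
\area(\sigma(u)\xi, \sigma(u\xi)) \leq 2\abs{u} \qquad \text{and} \qquad
\area(\xi\sigma(u), \sigma(\xi u)) \leq 2\abs{u}.
\end{equation}
Replacing $(u,\xi)$ by $(u\xi,\xi^{-1})$ or by $(\xi u, \xi^{-1})$
respectively, if necessary, we may assume that multiplication by $\xi$
lengthens $u$. Suppose that $\xi$ lies in the $p$--th factor, and that the
$p$--th coordinate of $u$ has length $k$. The two words being compared are
shuffles of the same three reduced words, and the letters outside the
$p$--th factor appear in the same order in both.

Consider one of these letters, with time $\theta \in (0,1]$. The number of
letters of the $p$--th factor that precede it lies in
$[\theta k - 1, \theta k]$ for $\sigma(u)$, and in
$[\theta(k+1) - 1, \theta(k+1)]$ for $\sigma(u\xi)$ or $\sigma(\xi u)$. So
in both of the words being compared, it lies in
$[\theta k - 1, \theta k + 1]$. Hence at most $2\abs{u}$ pairs of letters
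appear in different orders in the two words, and that many commutations
convert one word into the other. This proves \eqref{letter}.

Now suppose that $\abs{v} \leq \abs{u}$, and absorb the letters of
$\sigma(v)$ into $\sigma(u)$ one at a time. The intermediate elements have
length at most $2\abs{u}$, so each of the $\abs{v}$ steps costs at most
$4\abs{u}$. If $\abs{u} \leq \abs{v}$, absorb the letters of $\sigma(u)$
into $\sigma(v)$ instead.
\end{proof}

\begin{proposition}[Area in $S_{m,n}$]\label{upper}
Let $K = 2D^2$. If $w$ is a vertex loop with value $v$, then
$\area(w,\sigma(v)) \leq K\abs{w}^{2\alpha}$.
\end{proposition}

\begin{proof}
We use induction on $L = \abs{w}$. If $L \leq 1$ then $w = \sigma(v)$.
Otherwise apply Lemma \ref{split}.

In case (1), let $w_1, w_2$ have lengths $L_1, L_2$ and values $v_1, v_2$.
Convert $w$ to $\sigma(v_1)\sigma(v_2)$ and then to $\sigma(v)$. By
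induction, Lemma \ref{triangle}, and Proposition \ref{distortion}, the cost
is at most
\[ KL_1^{2\alpha} + KL_2^{2\alpha} + 4D^2L_1^{\alpha}L_2^{\alpha} \ = \
K(L_1^{\alpha}+L_2^{\alpha})^2 \ \leq \ KL^{2\alpha}. \]

In case (2), let $v'$ be the value of $w'$. For any $h \in F$ and any $q$,
the words $\sigma(\iota_q(h))$ and $\bar\iota_q(h)$ consist of $\abs{h}$
two-letter blocks which agree up to order, so they differ by at most
$\abs{h}$ commutations. Moreover $e\,\bar\iota_0(g)\,e^{-1}$ is converted
to $\bar\iota_i(\phi_e(g))$ by $\abs{g}$ of the $2$--cells adjacent to $e$
and free reductions. Therefore
\[ \area\bigl(e^{\epsilon}\sigma(v')e^{-\epsilon}, \sigma(v)\bigr) \ \leq \
2\abs{g} + \abs{\phi_e(g)} \ \leq \ \abs{v} + \abs{v'} \ \leq \
2DL^{\alpha}, \]
by Proposition \ref{distortion}. Applying the induction hypothesis to $w'$,
and using $\alpha \geq 1$, we obtain
\begin{align*}
\area(w,\sigma(v)) \ &\leq \ K(L-2)^{2\alpha} + 2DL^{\alpha} \\
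&\leq \ K(L-2)L^{2\alpha-1} + 2KL^{2\alpha-1} \ = \ KL^{2\alpha}. \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{dehn}
The Dehn function of $S_{m,n}$ satisfies $\delta(x) \simeq x^{2\alpha}$.
\end{theorem}

\begin{proof}
A null-homotopic loop in $Y$ is a vertex loop with value $1$, and
$\sigma(1)$ is the empty word. So $\delta(x) \leq Kx^{2\alpha}$ by
Proposition \ref{upper}. Given $x \geq 12m$, choose $k \geq 1$ with
$12m^k \leq x < 12m^{k+1}$. Then
$\delta(x) \geq m^{2\alpha k} \geq \bigl(x/(12m)\bigr)^{2\alpha}$ by
Proposition \ref{lower}.
\end{proof}

Theorems \ref{cat0}, \ref{embed}, and \ref{dehn} together prove Theorem A.

\end{document}
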